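\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{strategy}{Strategy}
\newtheorem{thmmain}{Theorem}

\begin{document}
\title{Searching for a majority on a sparse graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each of the $n$ vertices of a graph is red or blue, and one may ask whether the two ends of an edge have the same colour. On the complete graph it takes exactly $n-b(n)$ questions to find a vertex of the majority colour or to show that there is none, where $b(n)$ is the binary digit sum of $n$. Dam\'asdi et al.\ asked whether this optimum can be attained with $O(n)$ edges, or whether superlinearly many are needed. We show that fewer than $2n$ edges suffice. For even $n$ and every feasible $s$ we determine, up to an absolute constant factor, how many edges beyond a spanning tree are needed to finish in $n-s$ questions. We also show that the optimum is attained by graphs of bounded degree.
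\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ has $n$ vertices, each secretly coloured red or blue. A \emph{Questioner}, who knows $G$, may choose any edge and ask
\begin{center}
`Do the two ends of this edge have the same colour?'
\end{center}
The answers are truthful, and each question may depend on the earlier answers. She must name a vertex whose colour appears on more than half of the vertices, or else declare correctly that the two colours are equally common. Let $m(G)$ be the least number of questions with which she can be sure of doing so, and set $m(G)=\infty$ if the task is impossible.

Let $b(n)$ be the number of powers of two in the binary expansion of $n$. Saks and Werman \cite{SW} proved that $m(K_n)=n-b(n)$; see \cite{ARS} for a shorter proof. Hence $m(G)\ge n-b(n)$ for every $G$. The worst-case problem on general graphs was introduced by Dam\'asdi, Gerbner, Katona, Keszegh, Lenger, Methuku, Nagy, P\'alv\"olgyi, Patk\'os, Vizer and Wiener \cite{D}, following work of De Marco and Pelc \cite{DP} on randomized strategies. Theorem~1.2 of \cite{D} gives a graph with $n(1+b(n))$ edges on which $n-b(n)$ questions suffice. For most $n$ this bound has order $n\log n$, and we know of no later improvement. The authors ask whether it can be reduced to $O(n)$, or whether there is a superlinear lower bound. Our first theorem answers their question.

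\begin{thmmain}\label{thm:linear}
For every $n\ge1$ there is a connected graph $G$ with $n$ vertices and fewer than $2n$ edges such that $m(G)=n-b(n)$.
\end{thmmain}

At the other extreme, suppose that $n$ is even. Then $m(G)$ is finite only if $G$ is connected, and $m(T)=n-1$ for every tree $T$: see \cite[\S1 and Theorem~1.1]{D}. Any further saving must therefore be paid for with extra edges. For $1\le s\le b(n)$, let $e(n,s)$ be the least number of edges in an $n$-vertex graph $G$ with $m(G)\le n-s$. The next theorem finds the number of extra edges to within a factor of $24$.

\begin{thmmain}\label{thm:tradeoff}
Let $n$ be even and let $2\le s\le b(n)$. List the powers of two in the binary expansion of $n$ in decreasing order, and let $P$ be the one in position $s-1$. Then
\[ n-1+\frac{n}{6P}\;<\;e(n,s)\;<\;n-1+\frac{4n}{P}. \]
\end{thmmain}

When $s=b(n)$, the number $P$ is the second smallest power of two in the expansion. So, along a sequence of even $n$ that are not powers of two, the Saks--Werman bound is attainable with $(1+o(1))n$ edges if and only if this power tends to infinity. In particular, the case $n\equiv6\pmod 8$ shows that the constant $2$ in Theorem~\ref{thm:linear} cannot be replaced with $1+o(1)$. For odd $n$ we prove that $e(n,s)\le e(n-1,s-1)$ when $s \ge 2$, but we do not obtain a matching lower bound.

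The graphs used for these two theorems have vertices of very large degree. This can be avoided, at the expense of a worse constant.

\begin{thmmain}\label{thm:degree}
There is an absolute constant $\Delta$ such that, for every $n\ge 1$, some $n$-vertex graph $G$ of maximum degree at most $\Delta$ has $m(G)=n-b(n)$.
\end{thmmain}

The usual optimal strategy on $K_n$ compares two monochromatic sets of equal size, merges them if they agree, and discards both if they differ. In the setting of truthful knights and lying spies it appears in \cite[Theorem~6]{A}, and Wildon \cite{W} calls it the Binary Knight Hunt. On a sparse graph it breaks down, because a discarded set may leave its intended partner with nothing to be compared with.

Our remedy has a parallel in \cite[\S3]{W}. There, separate hunts are run inside prescribed sets. The Switching Knight Hunt then holds a second component of each weight in reserve, and moves to it after an accusation. In this way the optimal number of questions survives a restriction on which components may be joined. We also use reserves, with the restriction now imposed by $G$. Two further points are needed. Sets may be compared through a vertex that belongs to neither of them, and the extra questions this requires are paid for by comparisons that earlier discards have made unnecessary. The use of a few vertices of high degree goes back to the construction in \cite{D}.

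The lower bound starts from the divisibility argument of Saks and Werman, in the form given in \cite{HKM} and \cite{GKPP}, which builds on \cite{RV}. It also uses the idea, from the proof for even trees in \cite{D}, of choosing colours so that no small piece can be split off. The new step is to colour red a set of exactly prescribed size, placed so that at most two of the final components can meet it.

A set of vertices is \emph{balanced} if exactly half of it is red. A \emph{token} is a non-empty set that the Questioner knows to be monochromatic. The \emph{question graph} is the spanning subgraph of $G$ formed by the edges asked about so far. We write $\nu(x)$ for the exponent of $2$ in $x$, and use Legendre's formula
\begin{equation}\label{eq:legendre}
\nu(x!)=\sum_{i\ge1}\lfloor x/2^i\rfloor=x-b(x).
\end{equation}

\subsection*{Outline}
The basic strategy is described in \S\ref{sec:relay}. In \S\ref{sec:upper} it is used to prove Theorem~\ref{thm:linear} and the upper bound in Theorem~\ref{thm:tradeoff}. The lower bound is proved in \S\ref{sec:lower} and Theorem~\ref{thm:degree} in \S\ref{sec:degree}. Some remaining questions are collected in \S\ref{sec:open}.

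\section{Relay Hunt}\label{sec:relay}

Fix $M\ge1$ and distinct vertices $h,v_0,\ldots,v_{M-1}$. Put $M_i=\lfloor M/2^i\rfloor$. For each $i\ge0$ with $M_i\ge1$ there are $M_i$ \emph{slots of level $i$}, numbered from $0$ to $M_i-1$. The \emph{base} of slot $x$ of level $i$ is the vertex $v_{2^ix}$. For $0\le y<M_{i+1}$, slots $2y$ and $2y+1$ of level $i$ are \emph{partners}, and slot $y$ of level $i+1$ is their \emph{parent}. If $M_i$ is odd then the last slot of level $i$ has no partner.

Let $h_i$ be the base of the last slot of level $i$, and call $h,h_0,\ldots,h_i$ the \emph{hubs of level $i$}. The \emph{relay network} has the following edges:
\begin{itemize}
\item[(a)] an edge between the bases of any two partners;
\item[(b)] for each level $i$, an edge from $h_i$ to every other base of level $i$;
\item[(c)] an edge from $h$ to every $v_x$.
\end{itemize}
There are fewer than $M$ edges of type (a), fewer than $2M$ of type (b), and $M$ of type (c). So the network has fewer than $4M$ edges.

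A base of level $i$ is also a base of every lower level. It follows from (b) and (c) that
\begin{equation}\label{eq:hub}
\text{a hub of level $i$ is equal or adjacent to every base and hub of level $i$.}
\end{equation}

A vertex is an \emph{anchor} for a token if the answers so far determine whether it has the colour of the token. It need not belong to the token. Two tokens whose anchors are equal or adjacent can be compared with at most one question. In the strategy below, square brackets enclose the checks that each step can be carried out.

\begin{strategy}[\bf Relay Hunt]
Let $L\ge1$. There is one round for each level, taken in increasing order. At the start of round $i$ the following condition holds. For $i=0$ it is an assumption on the starting position.
\begin{itemize}
\item[$(\ast)$] Each slot of level $i$ is either empty or holds one token of size $2^iL$. These tokens are disjoint. Each has a designated anchor, which is either the base of its slot or a hub of level $i$.
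\end{itemize}

\noindent\emph{Step 1.} Whenever two partners both hold tokens, compare them. [The anchors are equal or adjacent, by (a) or \eqref{eq:hub}.] If the colours differ, discard the union. If they agree, put the union in the parent slot, with the anchor of the token from the even slot. [The even slot and its parent have the same base.]

\smallskip
\noindent\emph{Step 2.} Call a token an \emph{orphan} if its slot has an empty partner. If there is a token in a slot with no partner, call it the \emph{reserve} and let $g$ be its anchor. If there is no reserve, let $g=h$. Compare the anchor of each orphan with $g$. [A slot with no partner has base $h_i$, so $g$ is always a hub of level $i$ and \eqref{eq:hub} applies.]

\smallskip
\noindent\emph{Step 3.} The vertex $g$ is now an anchor for all the orphans and for the reserve, if there is one. Group these tokens into pairs arbitrarily. If one is left over, \emph{retire} it. Discard the union of each pair whose colours differ. For each other pair, choose an orphan in the pair and put the union in the parent of that orphan's slot, with anchor $g$. [There is at most one reserve, so every pair contains an orphan. Distinct orphans have distinct parent slots, and these were not filled in Step~1.]
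\end{strategy}

\begin{lemma}\label{lemma:relay}
A Relay Hunt asks at most $M-b(M)$ questions, all about edges of the relay network. It partitions the union of the initial tokens into balanced sets and retired tokens. The retired tokens have distinct sizes, each of the form $2^iL$.
\end{lemma}

\begin{proof}
Every hub of level $i$ is a hub of level $i+1$, if that level exists. With the bracketed checks, this shows that $(\ast)$ passes from each round to the next.

In round $i$, each of the $M_{i+1}$ pairs of partners accounts for at most one question. This is asked in Step~1 if both slots are occupied, and in Step~2 if exactly one is. Step~3 needs no questions. By \eqref{eq:legendre} the total is at most $\sum_{i\ge0}M_{i+1}=M-b(M)$.

Each discarded set consists of two tokens of equal size and opposite colours, so is balanced. Round $i$ retires at most one token, of size $2^iL$. In the last round there is only one slot, and its token, if any, is retired.
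\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:upper}

We first prove the upper bound in Theorem~\ref{thm:tradeoff}, in the following form.

\begin{proposition}\label{prop:upper}
Let $L\ge2$ be a power of two and let $n=ML+\rho$, where $M\ge1$ and $1\le\rho<L$. There is a connected $n$-vertex graph $G$ with fewer than $n-1+4M$ edges such that $m(G)\le n-1-b(M)$.
\end{proposition}

To construct $G$, take disjoint paths $B_0,\ldots,B_{M-1}$ with $L$ vertices each, called \emph{blocks}, and one more path $Q$ with $\rho$ vertices. Let $h$ be a vertex of $Q$, and let $v_x$ and $v'_x$ be the ends of $B_x$. Join $h$ to each $v'_x$. This gives a tree, with $n-1$ edges. Now add the relay network on $h,v_0,\ldots,v_{M-1}$. In the resulting graph, $h$ is adjacent to both ends of every block.

\begin{strategy}[\bf Block Hunt]\mbox{}

\smallskip
\noindent\emph{Phase 1.} Treat each block $B$ separately. For $\ell=2,4,\ldots,L$ in turn, divide $B$ into consecutive intervals of $\ell$ vertices and ask about the middle edge of each interval. Stop work on $B$ at the first answer `different'. If there is no such answer then $B$ is a token. Otherwise call $B$ \emph{broken}, and let $J_B$ be the interval whose middle edge gave this answer. [The halves of $J_B$ are tokens of opposite colours, so $J_B$ is balanced. No edge leaving $J_B$ has been asked about.]

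\smallskip
\noindent\emph{Phase 2.} Ask about all edges of $Q$. For each broken block $B$, the set $B\setminus J_B$ consists of at most two paths, each containing an end of $B$. For each of these paths, ask about its remaining edges and about the edge from that end to $h$.

Let $W$ be the union of $Q$ and the sets $B\setminus J_B$, and let $d$ be the number of broken blocks. [Every colour in $W$ is now known relative to that of $h$, and $|W|<(d+1)L$.] Without asking any questions, partition $W$ into a balanced set, at most $d$ tokens of size $L$, and a monochromatic set $Y$ with $0\le|Y|<L$.

\smallskip
\noindent\emph{Phase 3.} Put each unbroken block $B_x$ in slot $x$ of level $0$, with anchor $v_x$. Put the tokens obtained from $W$ in distinct slots among the remaining $d$, with anchor $h$. Run a Relay Hunt. If any token is retired, name a vertex in the largest retired token. Otherwise, name a vertex in $Y$ or, if $Y$ is empty, declare that there is no majority.
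\end{strategy}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The bound on the number of edges follows from the construction.

By Lemma~\ref{lemma:relay}, at the end of a Block Hunt the vertices are partitioned into balanced sets, retired tokens and $Y$. If the largest retired token has size $2^iL$, then the other retired tokens and $Y$ together have fewer than
\[ (2^{i-1}+\cdots+2+1)L+L=2^iL \]
vertices. So this token has the majority colour. If no token is retired then the complement of $Y$ is balanced. In every case the Questioner's conclusion is correct.

An unbroken block costs $L-1$ questions in Phases~1 and~2. A broken block $B$ costs $|J_B|-1$ questions inside $J_B$ and one question for each vertex of $B\setminus J_B$, so again $L-1$ in all. The total number of questions is therefore at most
\[ M(L-1)+(\rho-1)+\bigl(M-b(M)\bigr)=n-1-b(M). \qedhere \]
\end{proof}

With $n$, $s$ and $P$ as in Theorem~\ref{thm:tradeoff}, take $L=P$. Then $b(M)=s-1$, and $\rho\ge1$ because $s\le b(n)$. Since $M\le n/P$, Proposition~\ref{prop:upper} gives the upper bound in that theorem.

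\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By \cite{SW} it is enough to achieve $m(G)\le n-b(n)$. If $n$ is a power of two, take a path and ask about every edge. If $n$ is even and $b(n)\ge2$, take $s=b(n)$ in the previous paragraph. Then $P\ge4$, so the graph has fewer than $2n-1$ edges.

If $n\ge3$ is odd, take the graph for $n-1$ and attach a new vertex by a single edge. Play on the original $n-1$ vertices. If one colour has a majority there, it leads by at least two, so it is the majority colour of the whole graph. If not, the new vertex has the majority colour. This takes at most $(n-1)-b(n-1)=n-b(n)$ questions.
\end{proof}

The edge to the new vertex was never used. So the same argument shows that $e(n,s)\le e(n-1,s-1)$ for odd $n$ and $2\le s\le b(n)$.

\begin{example}
Let $n=30$ and $L=4$, so that $M=7$, $\rho=2$ and $h_0=v_6$. Suppose that $B_1$ is the only broken block and that $W$ is balanced. Phases~1 and~2 take $22$ questions and leave slot $1$ empty. In round $0$ the Questioner compares $B_2$ with $B_3$, $B_4$ with $B_5$, and the orphan $B_0$ with the reserve $B_6$. Suppose that all three answers are `same'. In round $1$ she uses the edge $v_6v_2$ to compare $B_0\cup B_6$ with $B_2\cup B_3$, and retires $B_4\cup B_5$. If this answer is `same' she names $v_0$, and otherwise she names $v_4$. She has asked $26=30-b(30)$ questions.
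\end{example}

\section{Proof of Theorem~\ref{thm:tradeoff}}\label{sec:lower}

It remains to prove the lower bound. Throughout this section $n$ is even.

\subsection{\sc Counting balanced colourings}
Given a set $R$ of vertices, call a set $X$ \emph{heavy} if $|X\cap R|>|X|/2$. A \emph{light partition} is a partition of the vertex set of $G$ into sets that induce connected subgraphs and are not heavy.

\begin{lemma}\label{lemma:count}
Let $|R|=r\le n/2$, and fix a correct strategy on $G$. For some colouring, the components of the final question graph form a light partition in which at most $\nu\bigl(\binom{n-r}{n/2}\bigr)$ parts are disjoint from $R$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of colourings with exactly $n/2$ blue vertices in which $R$ is red. Thus $|\Omega|=\binom{n-r}{n/2}$. Divide $\Omega$ into classes according to the sequence of answers given to the strategy.

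Fix a class. The Questioner ends by declaring that there is no majority. The colourings consistent with her answers are exactly those obtained from any one of them by swapping the colours on some components of the question graph. All these colourings must be balanced, so each component is balanced. Since $R$ is red, no component is heavy. A swap stays in $\Omega$ if and only if it affects no component meeting $R$. Hence the class has size $2^f$, where $f$ is the number of components disjoint from $R$.

The class sizes sum to $|\Omega|$, so $f\le\nu(|\Omega|)$ for some class.
\end{proof}

\subsection{\sc Placing the red set}
We shall choose $r$ to make the valuation in Lemma~\ref{lemma:count} small. This leaves no room for error in $r$, so we need suitable sets $R$ of each exact size.

\begin{lemma}\label{lemma:sum}
Let $k\ge2$ and let $m_1,\ldots,m_k$ be positive integers with $m_k\le m_1$. Every integer $x$ such that
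\[ m_1+\cdots+m_{k-1}+2\le x\le m_1+\cdots+m_k \]
is a sum of integers $x_1+\cdots+x_k$ with $m_i/2<x_i\le m_i$ for each $i$.
\end{lemma}

\begin{proof}
These sums take every integer value from $\sum_i(\lfloor m_i/2\rfloor+1)$ to $\sum_i m_i$. In the first sum, the terms for $i=1$ and $i=k$ total at most $m_1+2$, and every other term is at most $m_i$.
\end{proof}

For a vertex $v$ of a rooted tree $T$, let $D(v)$ consist of $v$ and its descendants. The \emph{branches} of $T$ are the trees on the sets $D(v)$, rooted at $v$, where $v$ is a child of the root. Say that $R$ \emph{fills} $T$ if, for every vertex $v$ other than the root, $D(v)$ is either heavy or disjoint from $R$.

\begin{lemma}\label{lemma:fill}
Let $T$ be a rooted tree and let $x$ be an integer with $1\le x\le|T|$. If $x$ exceeds half the size of every branch, then $T$ is filled by a set of exactly $x$ of its vertices.
\end{lemma}

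\begin{proof}
We use induction on $|T|$. Let the branches have sizes $m_1\ge\cdots\ge m_d$. If $x=1+m_1+\cdots+m_k$ for some $k$ with $0\le k\le d$, take the root and the first $k$ branches. This covers the case $|T|=1$.

Otherwise, let $k\ge1$ be least such that $x\le m_1+\cdots+m_k$. We can write $x=x_1+\cdots+x_k$ with $m_i/2<x_i\le m_i$. For $k=1$ this is the hypothesis. For $k\ge2$ we have $x\ge m_1+\cdots+m_{k-1}+2$, so Lemma~\ref{lemma:sum} applies. By induction, branch $i$ is filled by $x_i$ of its vertices, for each $i\le k$. These branches are then heavy, so the union of the $k$ sets fills $T$.
\end{proof}

A rooted tree $T$ \emph{hangs} in $G$ if it is an induced subgraph of $G$ and no vertex of $T$, except possibly the root, has a neighbour outside $T$.

\begin{lemma}\label{lemma:root}
Suppose that $T$ hangs in $G$ and that $R$ fills $T$. In any light partition, the part containing the root of $T$ contains all of $R\cap T$.
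\end{lemma}

\begin{proof}
Suppose that a part $X$ meets $R\cap T$ and avoids the root. Since $X$ is connected, there is a non-root vertex $v$ of $T$ such that $v\in X\subseteq D(v)$. Choose such a part with $|D(v)|$ least. Any other part meeting $D(v)$ lies in $D(v)\setminus\{v\}$, and so is disjoint from $R$ by minimality. Therefore $R\cap D(v)\subseteq X\subseteq D(v)$. The set $D(v)$ meets $R$, so it is heavy. Hence $X$ is heavy, a contradiction.
\end{proof}

\begin{proposition}\label{prop:two}
Let $G$ be a connected graph with $n$ vertices and $n+t$ edges. If $1\le r\le n$ and $3tr\le n$, then there is a set $R$ of exactly $r$ vertices that meets at most two parts of any light partition.
\end{proposition}

\begin{proof}
Delete vertices of degree one, one at a time, until there are none, and let $H$ be the graph that remains. It is connected and has $|H|+t$ edges. The vertex set of $G$ is partitioned into trees $T_u$, for $u\in H$, where $T_u$ has root $u$ and hangs in $G$. A \emph{thread} is a path $u_1,\ldots,u_k$ in $H$, with $k\ge1$, whose internal vertices have degree two in $H$. Its \emph{size} is $|T_{u_1}|+\cdots+|T_{u_k}|$.

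We claim that some thread has size at least $r$. If $t\le0$ then $H$ is a single vertex or a cycle, so there is a thread of size $n$. Suppose that $t\ge1$. Then $H$ has minimum degree at least two and $\sum_u(\deg_Hu-2)=2t$. Suppressing the vertices of degree two gives a multigraph with at most $2t$ vertices, and hence at most $3t$ edges. Each of its edges comes from a path or cycle of $H$ whose vertices form a thread, and these threads cover $H$. One of them has size at least $n/(3t)\ge r$.

Among the threads of size at least $r$, choose $u_1,\ldots,u_k$ with $k$ least. Write $T_i$ for $T_{u_i}$ and $m_i$ for $|T_i|$.

Suppose that $k=1$. Choose $w\in T_1$ with $|D(w)|$ least subject to $|D(w)|\ge r$. The tree on $D(w)$, rooted at $w$, hangs in $G$, and its branches have fewer than $r$ vertices. By Lemma~\ref{lemma:fill} it is filled by a set $R$ of $r$ of its vertices. By Lemma~\ref{lemma:root}, only one part of a light partition meets $R$.

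Now suppose that $k\ge2$. Reversing the thread if necessary, we may assume that $m_k\le m_1$. By minimality, $r>m_1+\cdots+m_{k-1}$. If $r=m_1+\cdots+m_{k-1}+1$, take $R=T_1\cup\cdots\cup T_{k-1}\cup\{u_k\}$. Otherwise use Lemma~\ref{lemma:sum} to write $r=x_1+\cdots+x_k$ with $m_i/2<x_i\le m_i$, and use Lemma~\ref{lemma:fill} to fill each $T_i$ with $x_i$ vertices. In both cases $R$ is an $r$-subset of $T_1\cup\cdots\cup T_k$ that fills every $T_i$, and $T_i$ is heavy for all $i<k$.

Suppose that a part $X$ of a light partition meets $R$ but contains neither $u_1$ nor $u_k$. By Lemma~\ref{lemma:root}, the set $I=\{i:u_i\in X\}$ is non-empty, and $X$ contains $R\cap T_i$ for each $i\in I$. Every edge leaving $T_2\cup\cdots\cup T_{k-1}$ ends at $u_1$ or $u_k$. As $X$ is connected, it follows that $X\subseteq\bigcup_{i\in I}T_i$. Hence
\[ |X\cap R|=\sum_{i\in I}|R\cap T_i|>\frac12\sum_{i\in I}|T_i|\ge\frac{|X|}{2}, \]
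a contradiction. So every part that meets $R$ contains $u_1$ or $u_k$.
\end{proof}

\subsection{\sc The lower bound}
Let $G$ have $n$ vertices and $n+t$ edges, and suppose that $m(G)\le n-s$. By the results of \cite{D} quoted in the introduction, $G$ is connected and is not a tree. So $t\ge0$. If $s=2$ then $n<2P$, and so $n+t>n-1+n/(6P)$, as required.

Suppose that $s\ge3$. Write $n/2=qP+c$ with $0\le c<P$. The binary digits of $q=\lfloor n/(2P)\rfloor$ record the powers of two in $n$ that exceed $P$. Hence $b(q)=s-2$, and in particular $q\ge1$. Put $r=P+c$. Then $r<2P$, and
\[ n/2-r=(q-1)P\ge0,\qquad n-r=(2q-1)P+c. \]
Using \eqref{eq:legendre} and $b(2q-1)=b(q-1)+1$, we get
\begin{align*}
\nu\left(\binom{n-r}{n/2}\right)&=b(n/2)+b(n/2-r)-b(n-r)\\
&=\bigl(b(q)+b(c)\bigr)+b(q-1)-\bigl(b(2q-1)+b(c)\bigr)\\
&=s-3.
\end{align*}

If $3tr\le n$, take $R$ as in Proposition~\ref{prop:two}. By Lemma~\ref{lemma:count}, any correct strategy ends, on some colouring, with at most $s-3$ components disjoint from $R$ and at most two components meeting $R$. A question graph with at most $s-1$ components has at least $n-s+1$ edges, contrary to $m(G)\le n-s$. Therefore
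\begin{equation}\label{eq:t}
t>\frac{n}{3r}>\frac{n}{6P}.
\end{equation}
This completes the proof of Theorem~\ref{thm:tradeoff}.

\section{Proof of Theorem~\ref{thm:degree}}\label{sec:degree}

Without hubs the Questioner cannot reach a distant reserve, so after a discard she moves on to the next surviving token in a fixed linear order. Where few sets have been discarded, a single edge joins the two tokens. Where many have been discarded, the questions saved pay for a longer path. We make no attempt to optimize the constants.

\subsection{\sc The graph}
Start with the path $0,1,\ldots,n-1$. For $k\ge2$, a \emph{$k$-cell} is an interval $\{2^{6k}x,\ldots,2^{6k}(x+1)-1\}$ contained in the vertex set, where $x \ge 0$ is an integer called its \emph{index}. For every two $k$-cells whose indices differ by at most $2^{4k}$, add one edge between them. Each $k$-cell needs at most $2^{4k+1}$ such edges, and it contains $2^{5k-1}\ge2^{4k+1}$ vertices $v$ with $\nu(v)=k$. We use only these vertices as ends, and use each at most once. Doing this for all $k\ge2$ gives a graph $G_0$ consisting of a path and a matching.

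\begin{lemma}\label{lemma:distance}
Let $C=2^{64}$ and let $j\ge1$ be an integer. Any two vertices differing by at most $2^j$ are at distance at most $Cj^2$ in $G_0$.
\end{lemma}

\begin{proof}
For $j\le64$, use the path. For $j>64$, put $k=\lceil j/10\rceil$, so that $6k+1\le0.7j$, and argue by induction. If there is no $k$-cell then $n<2^{6k}$ and the inductive hypothesis applies directly.

Otherwise, assign to each vertex the $k$-cell containing it, or the last $k$-cell if it lies in none. A vertex differs by at most $2^{6k+1}$ from every vertex of its assigned cell. The two given vertices differ by at most $2^{10k}$, so their cells are equal or joined by an edge. Their distance is therefore at most $2C(0.7j)^2+1\le Cj^2$.
\end{proof}

Choose an integer $K\ge8$, independent of $n$, and put $k(i)=\max(K,\lfloor i/8\rfloor)$ for $i\ge0$. By taking $K$ sufficiently large, and using Lemma~\ref{lemma:distance}, we may ensure that
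\begin{itemize}
\item[(i)] if $a\ge2^K$, then any two vertices differing by at most $a^{10}$ are at distance at most $\sqrt a$ in $G_0$;
\item[(ii)] $\sum_{i\ge0}2^{-k(i)/2}\le1/2$.
\end{itemize}
Form $G$ from $G_0$ by joining all pairs of vertices that differ by at most $2^{10K}$. Its maximum degree is at most $\Delta=2^{10K+1}+1$.

\subsection{\sc The strategy}
The \emph{span} of a set of vertices is the smallest interval containing it.

\begin{strategy}[\bf Ordered Hunt]
Start with the $n$ singletons as the active tokens. At the start of round $i$, for $i=0,1,\ldots$, the active tokens have size $2^i$ and disjoint spans. If their number is odd, retire the rightmost. Pair off the others consecutively from the left. Compare the two tokens in each pair by asking about the edges of a shortest path in $G$ between them. If they agree, their union is an active token for the next round. If they differ, discard their union.

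Stop when no active tokens remain. Name a vertex in the largest retired token or, if none was retired, declare that there is no majority.
\end{strategy}

The discarded sets are balanced and the sizes of the retired tokens are distinct powers of two, so the conclusion is correct. By induction on the round, the retired tokens lie to the right of all active tokens, and the span of a discarded set contains no vertex of an active token. Consequently the span of a pair in round $i$ consists of its two tokens and some entire sets discarded in earlier rounds. Each of these sets has size at most $2^i$. If there are $a$ of them, call the pair \emph{easy} if $a<2^{k(i)}$ and \emph{hard} otherwise.

\begin{lemma}\label{lemma:cost}
In round $i$, an easy pair costs one question. A hard pair whose span contains $a$ discarded sets costs at most $2^{-k(i)/2}a$ questions.
\end{lemma}

\begin{proof}
Let $k=k(i)$. Then $k\ge8$ and $i\le8k+7$. The span of the pair has at most $(a+2)2^i$ vertices.

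If the pair is easy, this is at most $2^{9k+8}\le2^{10k}$. When $k=K$ the two tokens are therefore joined by an edge. When $k>K$ we have $i\ge8k$. Between any two successive maximal intervals of a token lies an entire discarded set, so each token is a union of at most $a+1\le2^k$ intervals. One of these has at least $2^{7k}\ge2\cdot2^{6k}$ vertices, and so contains a $k$-cell. The two cells found in this way have indices differing by at most $2^{4k}$, so they are joined by an edge.

If the pair is hard then $a\ge2^k\ge2^8$, and so $(a+2)2^i\le2a\cdot2^7a^8\le a^{10}$. By (i), the pair costs at most $\sqrt a\le2^{-k/2}a$ questions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $N$ be the total number of discarded sets and retired tokens at the end of an Ordered Hunt. These sets partition the vertices, and their sizes are powers of two. Each comparison replaces two sets with their union, so exactly $n-N$ pairs are compared. If all pairs are easy, the number of questions is $n-N\le n-b(n)$.

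Otherwise, let $j$ be the last round with a hard pair. Suppose that $z$ sets, of total size $Z$, were discarded before round $j$. Then $z\ge2^{k(j)}\ge2^8$. In any one round the spans of the pairs are disjoint. So, by Lemma~\ref{lemma:cost} and (ii), the hard pairs together cost at most
\[ \sum_{i=0}^{j}2^{-k(i)/2}z\le z/2 \]
questions. The total number of questions is therefore at most $n-N+z/2$.

On the other hand, $Z\le2^jz$ and $j\le8k(j)+7\le8\log_2z+7$. Hence
\[ b(Z)\le1+j+\log_2z\le9\log_2z+8\le z/2, \]
where the last step uses $z\ge2^8$. Since $n-Z$ is a sum of $N-z$ powers of two,
\[ b(n)\le b(Z)+(N-z)\le N-z/2. \]
Thus at most $n-b(n)$ questions are asked. The reverse inequality $m(G)\ge n-b(n)$ holds by \cite{SW}.
\end{proof}

\section{Further results and open problems}\label{sec:open}

\subsection{The best constants}
If $n\equiv6\pmod8$, $n\ge14$ and $s=b(n)$, then $P=4$ and $r=7$ in \eqref{eq:t}. With Theorem~\ref{thm:linear} this gives
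\[ \frac{22}{21}\le\limsup_{n\to\infty}\frac{e(n,b(n))}{n}\le2. \]

\begin{problem}
Find this upper limit. Can one take $\Delta=3$ in Theorem~\ref{thm:degree}?
\end{problem}

\subsection{Graphs of odd order}
Lemma~\ref{lemma:count} depends on the possibility of a tie. When $n$ is odd, the Questioner may finish with many unbalanced components, provided that one of them outweighs all the rest, and our lower bound argument does not apply.

\begin{problem}
Let $n$ be odd and let $4\le s\le b(n)$. Do $e(n,s)-(n-2)$ and $e(n-1,s-1)-(n-2)$ agree up to an absolute constant factor?
\end{problem}

\subsection{Knights and spies}
Consider $n$ people, each a knight or a spy, of whom at least $k$ are knights, where $n/2<k<n$. If knights always tell the truth and spies always lie, then asking one person about another reveals whether they are of the same type. The optimal number of questions for finding a knight is $2(n-k)-b(n-k)$, by \cite{A} and \cite{BW}. Applying Theorem~\ref{thm:linear} to any $2(n-k)+1$ of the people shows that this optimum can be reached using only $O(n-k)$ pairs, all fixed in advance.

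The same number of questions is optimal when spies may answer as they please: see \cite[Theorem~3]{W}. Our strategies do not carry over to this case, because a spy can corrupt any comparison that is routed through him.

\begin{problem}
If spies may answer arbitrarily, can a knight be found in $2(n-k)-b(n-k)$ questions, chosen adaptively from a fixed list of $O(n)$ questions?
\end{problem}

\end{document}
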